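# One Gaussian per coordinate: a short proof of Gauss–Lasso support recovery under generalized irrepresentability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javanmard and Montanari proved that, under a generalized irrepresentability condition, the Lasso selects a specific superset of the true support, and least squares on that superset identifies the support. We give a short, self-contained proof for both fixed and Gaussian designs. One elimination identity reduces every optimality condition, active or inactive, to a bound on a scalar Gaussian. No singular-value estimate, concentration on the sphere, or restricted eigenvalue is used. The hypotheses are slightly weaker than the original ones and the failure probabilities are smaller.

## 1. Setting and result

We observe $Y=X\theta+W$, where $X\in\mathbb R^{n\times p}$ has columns $x_j$ and $W\sim N(0,\sigma^2I_n)$ is independent of $X$. Let $S=\operatorname{supp}\theta$, $s=|S|\ge1$ and $p\ge2$. Write $\widehat\Sigma=X^\top X/n$, and let $\|\cdot\|$ be the Euclidean norm.

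The Lasso minimizes
$$f(u)=\frac1{2n}\|Y-Xu\|^2+\lambda\|u\|_1 .$$
The Gauss–Lasso estimate $\hat\theta^{\rm GL}$ is the least squares fit on the support of a Lasso solution. The selected model $\widehat S$ indexes its $s$ entries of largest modulus.

Fix $c_1>1$ and $c_2,\eta,C>0$, and put
$$L=c_1\log p,\qquad \delta=pe^{-L}=p^{1-c_1}.$$
There are two cases.

- **(F) Fixed design.** Set $\Sigma=\widehat\Sigma$, $\lambda=(\sigma/\eta)\sqrt{2L/n}$ and $\gamma=1$.
- **(G) Gaussian design.** The rows of $X$ are independent $N(0,\Sigma)$, with $\Sigma\succ0$. Set $\lambda=(4\sigma/\eta)\sqrt{L/n}$ and $\gamma=3/2$.

Let $v$ be a sign vector, with support $T\supseteq S$, such that for all small $\xi>0$ the zero-noise problem
$$\min_u\ \tfrac12(u-\theta)^\top\Sigma(u-\theta)+\xi\|u\|_1$$
has a solution with sign $v$. These are the objects $v_0,T_0$ of [1]. They always exist if $\Sigma\succ0$ (see Section 4). For singular $\Sigma$, the hypotheses presuppose their existence.

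Put $t=|T|$, $K=\Sigma_{TT}^{-1}$ and $a=Kv_T$. The hypotheses are:

- **(H1)** $\Sigma_{jj}\le1$ for all $j$, and $\Sigma_{TT}\succeq CI$.
- **(H2)** $\|\Sigma_{T^cT}\,a\|_\infty\le1-\eta$. This is generalized irrepresentability.
- **(H3)** $|\theta_j|\ge\lambda(c_2+\gamma|a_j|)$ for $j\in S$, and $|a_j|\ge c_2$ for $j\in T\setminus S$.
- **(H4)** $\eta\le c_2\sqrt C$.

They imply $C\le1$, $\eta\le1$ and $K_{jj}\le1/C$.

**Theorem.** *Assume (H1)–(H4). In case (G), assume also that*
$$n\ge\frac{50\,sL}{\eta^2C}.$$
*Let $\mathcal E$ be the event that the Lasso solution is unique and has sign $v$. For $\mu>0$ put $y=nC\mu^2/(2\sigma^2)$. Then the following upper bounds hold.*

| Probability of | (F) | (G) |
|---|---|---|
| $\mathcal E^c$ | $\delta$ | $3\delta$ |
| $\lVert\hat\theta^{\rm GL}-\theta\rVert_\infty\ge\mu$ | $\delta+te^{-y}$ | $3\delta+t(1+2y/n)^{-(n-t+1)/2}$ |
| $\widehat S\ne S$ | $2p^{1-c_1/4}$ | $4\delta$ |

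## 2. Previous results and what is new

Under ordinary irrepresentability, where $T=S$, sign recovery is due to Zhao and Yu [2], Meinshausen and Bühlmann [3] and, with sharp rates, Wainwright [4].

The general case is due to Javanmard and Montanari [1, Theorems 2.5, 2.7, 3.4, 3.7 and Corollary 3.6; arXiv numbering]. They assume (H1)–(H4), with the same values of $\lambda$. In case (G) they also require $|a_j|\ge2c_2$ on $T\setminus S$ and
$$n\ge\max\Big\{\frac{74}{\eta^2C},\frac{1024}{c_2^2C^2}\Big\}\,tL .$$
Their Corollary 3.6 and Theorem 3.7 use $(1+4\|\Sigma\|_2/\kappa)s$ in place of $t$, where $\kappa$ is a restricted eigenvalue. With $R_m=pe^{-n/10}+6e^{-m/2}$, their bounds are:

| Probability of | (F) | (G) |
|---|---|---|
| Lasso sign $\ne v$ | $4\delta$ | $8\delta+R_t$ |
| $\lVert\hat\theta^{\rm GL}-\theta\rVert_\infty\ge\mu$ | $4\delta+2pe^{-y}$ | $8\delta+R_s+2pe^{-y}$ |
| $\widehat S\ne S$ | $6p^{1-c_1/4}$ | $10\delta+R_s$ |

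Section 4 checks that our theorem implies all six.

I know of no proof other than the one in [1]. Like [4] and later work such as [5], it treats inactive and active coordinates by different arguments. For Gaussian designs it bounds four error terms, three of them through operator-norm concentration of an inverse Wishart matrix. The hardest is the active term $(\widehat\Sigma_{TT}^{-1}-K)v_T$, which also needs Haar-distributed eigenvectors and isoperimetry on the sphere [1, Lemmas 6.2 and A.1].

**The simplification.** An active coordinate $j$ is inactive in the model $T\setminus\{j\}$. Eliminating the other variables therefore puts its sign condition in the same form as an inactive condition. One conditioning argument then handles all $p$ coordinates, with noise and design fluctuations together. The matrix $\widehat\Sigma_{TT}^{-1}-K$ is never estimated, and the only other random quantities are chi-square variables, needed only up to constant factors. As by-products, the terms $R_m$ disappear, and the sample size involves $s$ with no factor $\|\Sigma\|_2/\kappa$.

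**Credit for the ingredients.** The optimality certificate is standard [6, 4], and conditioning on the active columns to treat an inactive one appears in [4]. The chi-square law in Lemma 2 is classical [7]. Dossal, Chabanol, Peyré and Fadili [8] used it for the Lasso with $\Sigma=I$. Leaving out a column is familiar from partial regression and from the debiased Lasso [9]. Step 1 of Section 3.3 is a variant of [1, Lemma 2.1]. None of these results is assumed below.

## 3. Proof

We use two elementary facts:
$$\mathbb P\{|N(0,1)|\ge x\}\le e^{-x^2/2}\quad(x\ge0),\qquad \mathbb E\,e^{-h\chi^2_k}=(1+2h)^{-k/2}\quad(h>-\tfrac12).$$

Stationarity on $T$ shows that the zero-noise solution equals $\theta_T-\xi a$ there. Taking $\xi$ small gives
$$v_j=\operatorname{sign}\theta_j\quad(j\in S),\qquad v_j=-\operatorname{sign}a_j\quad(j\in T\setminus S).\tag{1}$$
This is all we need from the definition of $v$.

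### 3.1 One criterion for all coordinates

Whenever an index $j$ is under discussion, write $A=T\setminus\{j\}$. Thus $A=T$ if $j\notin T$. Matrix products over an empty $A$ are zero.

If $M\succ0$ is indexed by $T$ and $j\in T$, eliminating $u_A$ from $Mu=b$ gives
$$(M^{-1}b)_j=(M^{-1})_{jj}\big(b_j-M_{jA}M_{AA}^{-1}b_A\big),\qquad \frac1{(M^{-1})_{jj}}=M_{jj}-M_{jA}M_{AA}^{-1}M_{Aj}.\tag{2}$$

Suppose that $X_T$ has full column rank. Put
$$\widehat K=\widehat\Sigma_{TT}^{-1},\qquad \rho_j=\widehat K_{jj}/K_{jj}\quad(j\in T),\qquad w=W/(n\lambda).$$
For $B\subseteq T$, let $P_B^\perp$ project onto the orthogonal complement of the columns of $X_B$, and define
$$d_B=X_B(X_B^\top X_B)^{-1}v_B,\qquad r_B=d_B+P_B^\perp w .$$
Note that $X_B^\top r_B=v_B$. Finally, for every $j\le p$ put
$$m_j=\Sigma_{jA}\Sigma_{AA}^{-1}v_A,\qquad \tau_j=\big(\Sigma_{jj}-\Sigma_{jA}\Sigma_{AA}^{-1}\Sigma_{Aj}\big)^{1/2}\le1 .$$

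**Lemma 1.** *Suppose that $\rho_j\le\gamma$ for $j\in T$, and that for every $j\le p$,*
$$x_j^\top r_A=m_j+\tau_j\zeta_j\qquad\text{with }|\zeta_j|<\eta/\gamma.\tag{3}$$
*Then $\mathcal E$ holds.*

*Proof.* Define a candidate solution by
$$\tilde\theta_T=\theta_T+\lambda\widehat K(X_T^\top w-v_T),\qquad\tilde\theta_{T^c}=0 .$$
Its residual is $Y-X\tilde\theta=n\lambda r_T$. For $j\notin T$, (H2) and (3) give $|x_j^\top r_T|<1$.

For $j\in T$, apply (2) to $(M,b)=(\Sigma_{TT},v_T)$ and to $(M,b)=(\widehat\Sigma_{TT},X_T^\top w-v_T)$. This gives
$$a_j=K_{jj}(v_j-m_j),\qquad\tau_j^2=1/K_{jj},\qquad\tilde\theta_j-\theta_j=\lambda\widehat K_{jj}(x_j^\top r_A-v_j).$$
Substituting (3), we obtain the key identity
$$\tilde\theta_j=\theta_j+\lambda\rho_j\big(-a_j+\sqrt{K_{jj}}\,\zeta_j\big).\tag{4}$$

By (H4), $\sqrt{K_{jj}}\,|\zeta_j|<c_2/\gamma$. Now use (H3). If $j\in S$, then $|\tilde\theta_j-\theta_j|<\lambda(\gamma|a_j|+c_2)\le|\theta_j|$. If $j\in T\setminus S$, then $\tilde\theta_j$ has the sign of $-a_j$. So $\operatorname{sign}\tilde\theta=v$ by (1).

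It follows that $r_T^\top X\tilde\theta=v^\top\tilde\theta=\|\tilde\theta\|_1$. Expanding the square gives, for every $u$,
$$f(u)-f(\tilde\theta)=\frac1{2n}\|X(u-\tilde\theta)\|^2+\lambda\sum_{j=1}^p\big(|u_j|-u_j\,x_j^\top r_T\big).$$
Every term is nonnegative. If all vanish, then $u_{T^c}=0$ and $X_T(u_T-\tilde\theta_T)=0$, so $u=\tilde\theta$. ∎

### 3.2 Fixed design

Here $\Sigma=\widehat\Sigma$, so $X_T$ has full rank, $\rho_j=1$, $x_j^\top d_A=m_j$ and $\|P_A^\perp x_j\|^2=n\tau_j^2$. Therefore
$$x_j^\top r_A-m_j=x_j^\top P_A^\perp w=\tau_j\zeta_j,$$
where $\zeta_j$ is centered Gaussian with variance $\sigma^2/(n\lambda^2)=\eta^2/(2L)$. (Take $\zeta_j=0$ if $\tau_j=0$.) Each of the $p$ conditions (3) fails with probability at most $e^{-L}$. Hence $\mathbb P(\mathcal E^c)\le\delta$.

### 3.3 Gaussian design

**Step 1: sizes.** By (1), $v_ja_j\le0$ on $T\setminus S$. Thus
$$C\|a\|^2\le a^\top\Sigma_{TT}\,a=v_T^\top a\le\sum_{j\in S}|a_j|\le\sqrt s\,\|a\| .$$
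So $\|a\|\le\sqrt s/C$ and $v_T^\top Kv_T=v_T^\top a\le s/C$. By (H3) and (H4), $t-s\le\|a\|^2/c_2^2\le s/(\eta^2C)$. Since $1\le s\le s/(\eta^2C)\le n/(50L)$ and $L>\log2>2/3$, we obtain
$$\frac{v_T^\top Kv_T}{n}\le\frac{\eta^2}{50L},\qquad L\le\frac n{50},\qquad tL\le\frac n{25},\qquad t\le0.06\,n .\tag{5}$$
In particular, $X_T$ has full rank almost surely. Put $k=n-t+1\ge0.94\,n$.

**Step 2: chi-square variables.**

**Lemma 2.** *For fixed $b\ne0$, the ratio $n\,b^\top Kb/b^\top\widehat Kb$ has law $\chi^2_k$.*

*Proof.* Choose an orthogonal $Q$ such that $QK^{1/2}b$ is a multiple of the first basis vector. The matrix $Z=X_TK^{1/2}Q^\top$ has independent standard normal entries, and the ratio equals $1/[(Z^\top Z)^{-1}]_{11}$. By (2), this is the squared distance from the first column of $Z$ to the span of the others. That span has dimension $t-1$ and is independent of the first column. ∎

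Markov's inequality, applied to $e^{\mp\chi^2/4}$, gives
$$\mathbb P\{\chi_k^2<2n/3\}\le e^{n/6}(3/2)^{-0.47n}\le e^{-n/50},\qquad\mathbb P\{\chi_n^2>2n\}\le(2/e)^{n/2}\le e^{-n/50}.$$
Apply Lemma 2 to the basis vectors and to $v_T$. Each of the $t+2$ inequalities
$$\rho_j\le\tfrac32\quad(j\in T),\qquad v_T^\top\widehat Kv_T\le\tfrac32\,v_T^\top Kv_T,\qquad\|W\|^2\le2n\sigma^2\tag{6}$$
then fails with probability at most $e^{-n/50}\le e^{-L}$.

**Step 3: one Gaussian per coordinate.** Fix any $j\le p$. Gaussian regression gives
$$x_j=X_A\Sigma_{AA}^{-1}\Sigma_{Aj}+\tau_jg_j,$$
where $g_j\sim N(0,I_n)$ is independent of $(X_A,W)$, and hence of $r_A$. Since $X_A^\top r_A=v_A$,
$$x_j^\top r_A=m_j+\tau_j\zeta_j,\qquad\zeta_j=g_j^\top r_A .$$
Given $r_A$, the variable $\zeta_j$ is $N(0,\|r_A\|^2)$. So each of the $p$ inequalities
$$\zeta_j^2\le2L\|r_A\|^2\tag{7}$$
fails with probability at most $e^{-L}$.

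Suppose now that (6) and (7) all hold. The vector $d_A$ is the shortest solution of $X_A^\top d=v_A$, and $d_T$ is also a solution. So, by (5) and (6),
$$\|r_A\|^2=\|d_A\|^2+\|P_A^\perp w\|^2\le\|d_T\|^2+\|w\|^2=\frac{v_T^\top\widehat Kv_T}{n}+\frac{\|W\|^2}{n^2\lambda^2}\le\Big(\frac3{100}+\frac18\Big)\frac{\eta^2}{L}.$$
Thus $\zeta_j^2\le0.31\,\eta^2<(2\eta/3)^2$ for every $j$, and Lemma 1 applies. A union bound gives
$$\mathbb P(\mathcal E^c)\le(p+t+2)e^{-L}\le3\delta .$$

### 3.4 The least squares step

Let $\varepsilon=\widehat KX_T^\top W/n$. Since $T\supseteq S$, on $\mathcal E$ the error $\hat\theta^{\rm GL}-\theta$ equals $\varepsilon$ on $T$ and vanishes elsewhere. Given $X$, the variable $\varepsilon_j$ is centered Gaussian with variance $\sigma^2\widehat K_{jj}/n\le\sigma^2\rho_j/(nC)$. Therefore
$$\mathbb P\{\|\hat\theta^{\rm GL}-\theta\|_\infty\ge\mu\}\le\mathbb P(\mathcal E^c)+\sum_{j\in T}\mathbb E\,e^{-y/\rho_j}.$$
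In case (F), $\rho_j=1$. In case (G), $n/\rho_j\sim\chi^2_k$, so each expectation equals
$$\psi(y):=(1+2y/n)^{-k/2}.$$
This proves the second row of the theorem. From $k\ge n-t$ and $\log(1+x)\ge x-x^2/2$, we also have
$$\psi(z)\le\exp\{-z+z(t+z)/n\}\qquad(z\ge0).\tag{8}$$

For the third row, take $\mu=c_2\lambda/2$. By (H3), $|\theta_j|\ge2\mu$ on $S$, so an error smaller than $\mu$ forces $\widehat S=S$. By (H4), $y\ge n\eta^2\lambda^2/(8\sigma^2)$.

- In case (F), $y\ge L/4$. The failure probability is at most $\delta+pe^{-L/4}\le2p^{1-c_1/4}$.
- In case (G), $y\ge2L$. By (5) and (8), $\psi(y)\le\psi(2L)\le e^{-1.8L}$. The failure probability is at most $4\delta$.

The theorem is proved. ∎

## 4. Recovering the original statements

**Hypotheses and bounds.** Both sample-size conditions of [1] imply ours, because $74\ge50$ and both $t$ and $(1+4\|\Sigma\|_2/\kappa)s$ are at least $s$. Five of the six bounds of [1] then follow by inspection, as does their Corollary 3.6.

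The remaining one is the sup-norm bound in case (G). Put $z=\min(y,L,t)$. By (5), $z(t+z)/n\le2tL/n\le0.08$. So (8) gives
$$t\psi(y)\le t\psi(z)\le2te^{-z}\le2pe^{-y}+2\delta+2te^{-t}.$$
Since $te^{-t}\le e^{-t/2}\le e^{-s/2}$, for every $\mu>0$ we have
$$\mathbb P\{\|\hat\theta^{\rm GL}-\theta\|_\infty\ge\mu\}\le5\delta+2e^{-s/2}+2pe^{-y}\le8\delta+R_s+2pe^{-y}.$$

**Existence of $v$ when $\Sigma\succ0$.** The zero-noise minimizer $u^\xi$ is unique. Comparing its objective value with that of $\theta$ shows that $u^\xi\to\theta$ as $\xi\to0$. Fix $\xi$ so small that $u^\xi$ has the signs of $\theta$ on $S$. For $0<h\le1$, the point $\theta+h(u^\xi-\theta)$ has the same sign vector as $u^\xi$. It satisfies the optimality condition at $h\xi$ with the same subgradient, so it equals $u^{h\xi}$. Hence the sign vector is constant for small parameters, and its support contains $S$.

**Two steps of the original proof.** The proof of [1, Lemma 6.2] uses $|a_j|\ge2c_2$ on all of $T$, although this is assumed only on $T\setminus S$. Also, [1, Section 6.4] uses $\|\widehat K\|_2\le9/C$, which as written yields $e^{-y/9}$ in place of $e^{-y}$. Neither step occurs above, so the four theorems of [1] hold with their printed constants.

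## References

1. A. Javanmard and A. Montanari. Model selection for high-dimensional regression under the generalized irrepresentability condition. *Advances in Neural Information Processing Systems* 26 (2013), 3012–3020. Full version: arXiv:1305.0355.
2. P. Zhao and B. Yu. On model selection consistency of Lasso. *J. Mach. Learn. Res.* 7 (2006), 2541–2563.
3. N. Meinshausen and P. Bühlmann. High-dimensional graphs and variable selection with the Lasso. *Ann. Statist.* 34 (2006), 1436–1462.
4. M. J. Wainwright. Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory* 55 (2009), 2183–2202.
5. M. Neykov, J. S. Liu and T. Cai. $L_1$-regularized least squares for support recovery of high dimensional single index models with Gaussian designs. arXiv:1511.08102.
6. J.-J. Fuchs. On sparse representations in arbitrary redundant bases. *IEEE Trans. Inform. Theory* 50 (2004), 1341–1344.
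7. R. J. Muirhead. *Aspects of Multivariate Statistical Theory.* Wiley, 1982, Section 3.2.
8. C. Dossal, M.-L. Chabanol, G. Peyré and J. Fadili. Sharp support recovery from noisy random measurements by $\ell_1$ minimization. arXiv:1101.1577.
9. A. Javanmard and A. Montanari. Debiasing the Lasso: optimal sample size for Gaussian designs. arXiv:1508.02757.
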